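\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oline}{\overline}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Op}{Op}
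\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title[Heat kernel transform and negative time]{Inversion and image of the
heat kernel transform on symmetric spaces of the noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arbitrary Riemannian symmetric space of noncompact type we invert the
heat kernel transform, and compute the $L^2$-norm of the initial data, by
integrating against the heat kernel continued to negative time. We obtain a
description of the image which involves neither the Fourier transform nor a
shift operator. We also show that the image is never a weighted Bergman space
on the complex crown.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
A solution $F=e^{t\Delta}f$ of the heat equation on a Riemannian symmetric
space $X$ is real analytic, and the heat kernel transform (or Segal--Bargmann
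transform) $H_t$ assigns to $f\in L^2(X)$ the holomorphic extension of $F$.
For $\R^n$ and for compact symmetric spaces the transform is well understood
\cite{Barg,H94,S99}. One recovers $f$ by integrating $F$ over the fibers of
$TX\simeq X_\C$ against the heat kernel of the dual symmetric space. One
recovers $\|f\|^2$ by integrating $|F|^2$ in the same way, and the finiteness
of this integral characterizes $\im H_t$.

For $X=G/K$ of noncompact type, $F$ extends to the complex crown
$\Xi\subset X_\C$ of \cite{AG}, see \cite{KS}, but in general no further. The
image of $H_t$ was described by Kr\"otz, \'Olafsson and Stanton
\cite[Th.~3.3]{KOS} by means of the orbital integral
$$\cO_h(iY)=\int_G h(g\exp(\tfrac i2Y)\cdot x_o)\,dg .$$
They express $\|f\|^2$ as a Gaussian integral of $D\cO_{|F|^2}$, where $D$ is a
pseudo-differential shift operator. They show that $\im H_t$ consists of those
$F$ in a space $\cG(\Xi)$ for which this integral is finite. Both $D$ and
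$\cG(\Xi)$ are defined on the Fourier transform side; membership in $\cG(\Xi)$
requires $\widehat F$ to decay, in the mean, faster than any exponential.
Other descriptions, by a shift operator or the Radon transform, are given in
\cite{OS1,OS2}, and inversion formulas of other kinds in \cite{S06} and
\cite[Th.~4]{HM3}.

Hall and Mitchell proposed formulas parallel to the compact case. One
integrates over a tube of small radius $R$ against an ``unwrapped'' heat
kernel of the compact dual, continues analytically in $R$, and lets
$R\to\infty$. They proved such inversion and norm formulas for $G$ complex
\cite{HM1,HM2} and for odd-dimensional hyperbolic spaces \cite{HM3}. They
raised the problem of treating all $X$, for which the first task is to find
the weight (\cite[\S1.4]{HM2}, \cite[\S3]{HM3}). They characterized the image
by tube integrals for $G$ complex. For hyperbolic spaces their criterion
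\cite[Th.~6]{HM3} again uses a truncation of $\widehat F$.

In this paper we carry out this program for every $X$. The heat kernel
$k_\tau$ continues analytically from $\tau=s>0$ to $\tau=se^{i\pi}$, and our
weight is
$$\nu_s(Y)=i^{\dim X}\,k_{se^{i\pi}}(iY).$$
With $j$ the Jacobian of the exponential map of the compact dual, put, for
small $R>0$,
\begin{align}
A_RF(g\cdot x_o)&=\int_{Y\in\fp,\ |Y|<R}F(g\exp(iY)\cdot x_o)\,
\nu_t(Y)j(Y)\,dY,\label{eq=A}\\
I_R(F,F')&=\int_{Y\in\fp,\ |Y|<R}\cO_{F\oline{F'}}(iY)\,
\nu_{2t}(Y)j(Y)\,dY.\label{eq=I}
\end{align}
Theorem \ref{th-norm} states that for $f\in L^2(X)$ and $F=H_tf$ these
integrals extend holomorphically to $\IM R<0$, and that for every $\eps>0$
$$f=\lim_{r\to\infty}A_{r-i\eps}F,\qquad
\|f\|^2=\lim_{r\to\infty}I_{r-i\eps}(F,F).$$
It also gives $\|f\|^2$ as an absolutely convergent integral of $\cO_{|F|^2}$
itself, so that the operator $D$ disappears. Theorem \ref{th-image} is the
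converse. A holomorphic function $F$ which is square integrable on some tube,
however thin, belongs to $\im H_t$ if and only if $A_RF$ continues along such a
line and stays bounded in $L^2(X)$. Equivalently, the tube integrals of $F$
against its translates continue and stay uniformly bounded. Nothing is assumed
about $\widehat F$.

Two features of these statements are forced. The radius has to leave the real
axis, since there are poles on it already for hyperbolic $5$-space \cite{HM3}.
The translates cannot be omitted: in Proposition \ref{pr-counter} we show that
the criterion using $I_R(F,F)$ alone, which was left open in \cite{HM3}, is
false. Finally, in \S5 we prove that no positive measure on $\Xi$ gives even an
equivalent norm on $\im H_t$. That $\im H_t$ is not a weighted Bergman space
was conjectured in \cite[Rem.~3.1]{KOS}, and proved there for complex $G$ and
invariant weights.

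To treat all of $L^2(X)$ we need estimates for $\varphi_\lambda$ and $k_\tau$
far outside the crown, up to the walls, with no loss of a power of $|\lambda|$.
They are proved in \S2 and \S3. We use Opdam's differential system \cite{O},
Gangolli's form of the Harish-Chandra series \cite{Gang}, and the contour shift
familiar from heat kernel bounds on $X$ \cite{AJ}.

\section{Riemannian symmetric spaces}
\noindent
In this section we fix notation and continue the spherical functions beyond the
crown. The letters $C,N$ denote positive constants which may change from line
to line.

\subsection{The complex crown}
Let $G$ be a connected noncompact semisimple Lie group contained in a simply
connected complexification $G_\C$, let $K$ be a maximal compact subgroup, and
let $\fg=\fk\oplus\fp$ be the Cartan decomposition. The metric on $X=G/K$ comes
from a positive multiple $\la\cdot,\cdot\ra$ of the Killing form. We extend
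this form complex bilinearly, and write $|\cdot|$ for the Hermitian norm on
$\fp_\C$. The Haar measure $dg$ induces the Riemannian measure on $X$.

Fix a maximal abelian subspace $\fa\subset\fp$ and identify $\fa^*$ with $\fa$.
Put $n=\dim\fa$ and $d=\dim X$. We write $\Sigma$ for the restricted roots,
$m_\alpha$ for their multiplicities, $\cW$ for the Weyl group, $\fa^+$ for an
open chamber, $\alpha_1,\dots,\alpha_n$ for the simple roots in $\Sigma^+$, and
$\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$. With $x_o$ the base point of
$X_\C=G_\C/K_\C$, the crown is
$$\Xi=G\exp(i\Omega)\cdot x_o,\qquad
\Omega=\{Y\in\fa:(\forall\alpha\in\Sigma)\ |\alpha(Y)|<\pi/2\}.$$
Let $R_0=\pi/\max_\alpha|\alpha|$. For $0<r\le R_0/2$ the crown contains the
tube
$$\Xi_r=\{g\exp(iY)\cdot x_o: g\in G,\ Y\in\fp,\ |Y|<r\}.$$
Set
$$\delta(Z)=c_X\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(Z),\qquad
j(Y)=\prod_{\alpha>0}\Big(\frac{\sin\alpha(Y)}{\alpha(Y)}\Big)^{m_\alpha},$$
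where $c_X\prod_{\alpha>0}\alpha(Y)^{m_\alpha}$ is the density on $\fa^+$ for
polar coordinates on $\fp$. Then $\delta$ is the density for polar coordinates
on $X$. We regard $\cW$-invariant functions on $\fa$, such as $j$, also as
$\Ad(K)$-invariant functions on $\fp$.

\subsection{Spherical functions}
We write $\varphi_\lambda(Z)$ for the value at $\exp(Z)\cdot x_o$ of the
spherical function with parameter $\lambda\in\fa_\C$. Thus
$\Delta\varphi_\lambda=(\la\lambda,\lambda\ra-|\rho|^2)\varphi_\lambda$ and
$\varphi_\rho=1$. Let $J=\{iy:y\in\R,\ |y|\ge\pi\}$ and
\begin{align*}
\cD&=\{Z\in\fa_\C:(\forall\alpha\in\Sigma)\ \alpha(Z)\notin J\},\\
\cD_\eps&=\{Z\in\fa_\C:(\forall\alpha\in\Sigma)\ \dist(\alpha(Z),J)\ge\eps\}.
\end{align*}
The domain $\cD$ is $\cW$-invariant and star-shaped about $0$. It contains both
$\fa+2i\Omega$ and $\fa^++i\fa$.

\begin{lemma}\label{le-cont}
The function $\varphi_\lambda(Z)$ extends holomorphically to
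$\fa_\C\times\cD$. If the segment $[0,Z]$ lies in $\cD_\eps$, then
$|\varphi_\lambda(Z)|\le e^{C(1+|\lambda|)|Z|}$, with $C$ depending only on
$\eps$ and $X$.
\end{lemma}

\begin{proof}
We follow the method of \cite[Prop.~6.1]{O}. By \cite[Th.~3.15]{O} there is a
function $G_\lambda(Z)$, holomorphic for all $\lambda$ and for $Z$ in a fixed
neighborhood of $0$, such that $G_\lambda(0)=1$ and
$$\partial_\eta G_\lambda+\sum_{\alpha>0}m_\alpha
\frac{\alpha(\eta)}{1-e^{-2\alpha}}(1-r_\alpha)G_\lambda
=\la\lambda+\rho,\eta\ra G_\lambda\qquad(\eta\in\fa_\C).$$
Here $r_\alpha$ is the reflection in $\alpha$. Moreover
$\varphi_\lambda(Z)=|\cW|^{-1}\sum_wG_\lambda(wZ)$, see \cite{O,HS}.

Write $(1-e^{-2x})^{-1}=(2x)^{-1}+b(x)$. The function $b$ is holomorphic off
$J$ and bounded on $\{\dist(x,J)\ge\eps\}$. The vector
$g(v)=(G_\lambda(vwZ))_{w\in\cW}\in\ell^2(\cW)$ therefore satisfies
$$g'(v)=-v^{-1}Q_0\,g(v)+Q(v)g(v),\qquad
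Q_0=\tfrac12\sum_{\alpha>0}m_\alpha(1-r_\alpha).$$
For $0\le v\le1$ the matrix $Q(v)$ is holomorphic in
$(\lambda,Z)\in\fa_\C\times\cD$, and $\|Q(v)\|\le C(1+|\lambda|)|Z|$ if
$[0,Z]\subset\cD_\eps$. Solving this linear equation from a small $v>0$ up to
$v=1$ gives the extension. The $r_\alpha$ act as self-adjoint involutions, so
$Q_0\ge0$ and $\frac d{dv}\|g\|^2\le2\|Q(v)\|\,\|g\|^2$. As $\|g(0)\|^2=|\cW|$,
the bound follows.
\end{proof}

On $\fa^++i\fa$ we have, for generic $\lambda$, the expansion of Harish-Chandra
\begin{equation}\label{eq=HC}
\varphi_\lambda=\sum_{w\in\cW}\bc(w\lambda)\Phi_{w\lambda},\qquad
\Phi_\lambda=e^{\lambda-\rho}\prod_{\alpha>0}(1-e^{-2\alpha})^{-m_\alpha/2}
\sum_{\gamma\in\Lambda}a_\gamma(\lambda)e^{-\gamma}.
\end{equation}
Here $\Lambda=\sum_j2\mathbb N_0\alpha_j$, $a_0=1$, $a_\gamma=0$ for
$\gamma\notin\Lambda$, and
\begin{equation}\label{eq=rec}
D_\gamma(\lambda)\,a_\gamma=\sum_{\alpha>0}m_\alpha(m_\alpha+2m_{2\alpha}-2)
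|\alpha|^2\sum_{k\ge1}k\,a_{\gamma-2k\alpha},\qquad
D_\gamma(\lambda)=\la\gamma,\gamma-2\lambda\ra ;
\end{equation}
see \cite{Gang,HS} and \cite[Ch.~IV]{Hel}. With
$\lambda_\alpha=\la\lambda,\alpha\ra/|\alpha|^2$, the Gindikin--Karpelevich
formula says that $\bc(\lambda)$ is a constant multiple of the product, over
the indivisible positive roots, of
$$\frac{\Gamma(\frac12\lambda_\alpha)\,\Gamma(\frac12\lambda_\alpha+\frac12)}
{\Gamma(\frac12\lambda_\alpha+\frac14m_\alpha+\frac12)\,
\Gamma(\frac12\lambda_\alpha+\frac14m_\alpha+\frac12m_{2\alpha})}.$$
Put $\Pi(\lambda)=\prod_{\alpha>0}(1+|\la\lambda,\alpha\ra|)^{m_\alpha/2}$, a
$\cW$-invariant function. Stirling's formula and the reflection formula give,
for a small $\eps_0>0$ and any $\eps>0$,
\begin{align}
|\bc(\lambda)|&\le C\,\Pi(\lambda)^{-1}\prod_{\alpha>0}
(1+|\la\lambda,\alpha\ra|^{-1})&&\text{if }|\RE\lambda|\le\eps_0,
\label{eq=c1}\\
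|\bc(\lambda)|^{-1}&\le C_\eps\,\Pi(\lambda)&&\text{if all }
\dist\big(\lambda_\alpha,\,]-\infty,-\tfrac12]\big)\ge\eps.\label{eq=c2}
\end{align}
We take $\eps_0\le 1$ so small that $|D_\gamma(\lambda)|\ge\frac12|\gamma|^2$
for all $\gamma\in\Lambda$ when $|\RE\lambda|\le\eps_0$. For $H\in\fa$ let
$\vartheta(H)=\min(1,\min_\alpha|\alpha(H)|)$.

\begin{lemma}\label{le-series}
Let $c>0$ and $L\ge0$. Suppose that $|D_\gamma(\lambda)|\ge c|\gamma|$ for all
$\gamma\in\Lambda$, and that $|D_\gamma(\lambda)|\ge\frac12|\gamma|^2$ for
$|\gamma|\ge L$. Then
$$|\Phi_\lambda(Z)|\le Ce^{CL}\,\vartheta(\RE Z)^{-N}\,|e^{\la\lambda,Z\ra}|
\qquad(Z\in\fa^++i\fa),$$
where $C$ and $N$ depend only on $c$ and $X$.
\end{lemma}

\begin{proof}
Call $l=\sum n_j$ the level of $\gamma=2\sum n_j\alpha_j$; it is comparable to
$|\gamma|$. Let $b_l$ be the maximum of $|a_\gamma|$ on level $l$, and
$T_l=b_0+\dots+b_l$. By (\ref{eq=rec}), $|D_\gamma a_\gamma|\le ClT_{l-1}$ on
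level $l\ge 1$. Hence $T_l\le(1+C)T_{l-1}$ for all $l$, and
$T_l\le(1+C/l)T_{l-1}$ for $l\ge CL$. Thus $T_l\le Ce^{CL}(1+l)^C$. Let
$\vartheta=\vartheta(\RE Z)$. There are at most $(1+l)^n$ elements of level
$l$, and they satisfy $|e^{-\gamma(Z)}|\le e^{-2l\vartheta}$. Also
$|1-e^{-2\alpha(Z)}|\ge\vartheta/2$ and $|e^{-\rho(Z)}|\le1$. Summation over
$l$ finishes the proof.
\end{proof}

To remove the singularities on the walls we use a classical device. For a
holomorphic function $h$, the value of $\log|h|$ at the center of a ball (or of
a product of balls) is at most its mean. On the other hand, the means of
\begin{equation}\label{eq=logs}
\log\vartheta(\RE Z)^{-1}\qquad\text{and}\qquad
\log(1+|\la\lambda,\alpha\ra|^{-1})
\end{equation}
over balls in $\fa_\C$ of a fixed radius are bounded independently of the
center.

For $s>0$ and $\xi,Y\in\fa$ let $q(\xi,Y)=\min_{w\in\cW}|Y-2sw\xi|$.

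\begin{proposition}\label{pr-phi}
Fix $s,\eps,M>0$. For all $\xi\in\fa$ and $Z=H+iY\in\cD_\eps$ one has
\begin{equation}\label{eq=crude}
|\varphi_{-i\xi}(Z)|\le e^{C(1+|\xi|)(1+|Z|)}.
\end{equation}
If moreover $|H|\le M$, then
\begin{equation}\label{eq=sharp}
|\varphi_{-i\xi}(Z)|\le\frac C{\Pi(\xi)}
\exp\Big(s|\xi|^2+\frac{|Y|^2}{4s}-\frac{q(\xi,Y)^2}{8s}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda'$ range over the ball of radius $\eps_0$ about $-i\xi$, and
$Z'=H'+iY'$ over a ball about $Z$ of a fixed radius so small that it lies in
$\cD$. Put $\xi'=-\IM\lambda'$. For almost all $(\lambda',Z')$ we can move $H'$
into $\fa^+$ by an element of $\cW$ and apply (\ref{eq=HC}), (\ref{eq=c1}) and
Lemma \ref{le-series} with $L=0$. This yields
\begin{align*}
\log|\varphi_{\lambda'}(Z')|\le{}& C-\log\Pi(\xi)+|H'|+\max_w\la w\xi',Y'\ra\\
&+N\log\vartheta(H')^{-1}+\sum_{\alpha>0}\log(1+|\la\lambda',\alpha\ra|^{-1}).
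\end{align*}
Take the mean over both balls. The second line contributes a bounded amount,
and (\ref{eq=crude}) follows at once. For (\ref{eq=sharp}) use the identity
$$\max_w\la w\xi',Y'\ra=s|\xi'|^2+\frac{|Y'|^2}{4s}-\frac{q(\xi',Y')^2}{4s}.$$
The means of $|\xi'|^2$ and $|Y'|^2$ differ from $|\xi|^2$ and $|Y|^2$ by
constants. Since $q$ is Lipschitz, $q(\xi',Y')^2\ge\frac12q(\xi,Y)^2-C$.
\end{proof}

\subsection{Harmonic analysis on tubes}
Let $f\mapsto\widehat f$ be Helgason's Fourier transform, normalized as in
\cite[\S2.3]{KOS}. It is an isometry from $L^2(X)$ into $L^2(\cX,\mu)$, where
$\cX=(Z_K(\fa)\backslash K)\times i\fa$ and
$d\mu(b,\lambda)=db\,|\bc(\lambda)|^{-2}d\lambda$. For a $\cW$-invariant
function $\psi$ on $i\fa$, let $\Op(\psi)$ be the operator which multiplies
$\widehat f$ by $\psi(\lambda)$. It commutes with the left translations $L_g$.
The Laplacian has the multiplier $-(|\lambda|^2+|\rho|^2)$. For $Z\in\fa$, the
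spherical mean
$$M_ZF(g\cdot x_o)=\int_KF(gk\exp(Z)\cdot x_o)\,dk$$
has the multiplier $\varphi_\lambda(Z)$. We write $E_N$ for the projection with
multiplier $\mathbf 1_{|\lambda|\le N}$.

Let $\cB$ be the space of functions $F$ which are holomorphic on some tube
$\Xi_r$ and satisfy
$$\int_{Y\in\fp,\ |Y|<r}\int_G|F(g\exp(iY)\cdot x_o)|^2\,dg\,dY<\infty .$$
Two such functions are identified if they agree on $X$. For $f\in L^2(X)$ the
function $e^{t\Delta}f$ extends to a holomorphic function $F=H_tf$ on $\Xi$
\cite{KS}. Faraut's Gutzmer identity (\cite{F}, \cite[Lemma~2.3]{KOS}) states
that
\begin{equation}\label{eq=Gutzmer}
\cO_{|F|^2}(iY)=\int_\cX|\widehat F(b,\lambda)|^2\,\varphi_\lambda(iY)\,
d\mu(b,\lambda)\qquad(Y\in2\Omega).
\end{equation}
In particular $\im H_t\subset\cB$. We need a local form of this identity for
all of $\cB$.

\begin{lemma}\label{le-Gutzmer}
Let $F,F'\in\cB$. Then $F|_X\in L^2(X)$, and for all $Y$ in a neighborhood of
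$0\in\fa$ which depends only on the tubes,
$$\widehat{M_{iY}F}(b,\lambda)=\varphi_\lambda(iY)\widehat F(b,\lambda),\qquad
\cO_{F\oline{F'}}(iY)=\la M_{iY}F,F'\ra_{L^2(X)}.$$
\end{lemma}

\begin{proof}
The map $(H,Y)\mapsto\exp(H)\exp(iY)\cdot x_o$ on $\fp\times\fp$ is a chart
near $x_o$. By the mean value inequality and the unimodularity of $G$, the
functions $F_z(g)=F(gz)$ are bounded in $L^2(G)$ for $z$ near $x_o$. Hence
$z\mapsto F_z\in L^2(G)$ is holomorphic there, and so is
$Z\mapsto M_ZF\in L^2(X)$ for small $Z\in\fa_\C$. The identities
\begin{gather*}
E_NM_ZF=\Op(\varphi_\lambda(Z))E_NF,\\
\int_GF(g\exp(Z)\cdot x_o)\,\oline{F'(g\exp(-\oline Z)\cdot x_o)}\,dg
=\la M_{2Z}F,F'\ra
\end{gather*}
hold for real $Z$, and all terms are holomorphic in $Z$. Take $Z=iY$ in the
first and $Z=iY/2$ in the second.
\end{proof}

\section{The heat kernel at negative time}
\noindent
We now construct the weight, estimate it, and integrate the spherical functions
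against it.

\subsection{Definition and basic properties}
For $|\theta|<\pi/2$, $|\arg\tau-2\theta|<\pi/2$ and $Z\in\cD$ put
\begin{equation}\label{eq=heat}
k_\tau(Z)=e^{-in\theta}\int_\fa e^{\tau(\la\lambda,\lambda\ra-|\rho|^2)}
\frac{\varphi_\lambda(Z)}{\bc(\lambda)\bc(-\lambda)}\,d\xi,\qquad
\lambda=ie^{-i\theta}\xi ,
\end{equation}
with $d\xi$ normalized as in the Plancherel measure. For $\theta=0$ and
$\tau>0$ this is the spectral resolution of the kernel of $e^{\tau\Delta}$. By
Lemma \ref{le-cont} and (\ref{eq=c2}) the integral converges locally uniformly,
also for complex $\theta$ whose real part satisfies the above conditions. It is
then holomorphic in $\theta$, and a dilation of $\xi$ shows that it does not
depend on $\IM\theta$. So it does not depend on $\theta$. Thus (\ref{eq=heat})
defines a holomorphic function of $(\tau,Z)$, for $|\arg\tau|<3\pi/2$ on the
Riemann surface of the logarithm and $Z\in\cD$. It is $\cW$-invariant in $Z$.
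For $s>0$ we write $k_{-s}$ for $k_{se^{i\pi}}$, and we define
\begin{equation}\label{eq=nu}
\nu_s(Y)=i^d\,k_{-s}(iY)\qquad(Y\in2\Omega).
\end{equation}

\begin{remark}\label{re-nu}
If $G$ is complex, the classical formula for $k_\tau$ gives
$$\nu_s(Y)=(4\pi s)^{-d/2}e^{s|\rho|^2}j(Y)^{-1/2}e^{-|Y|^2/4s}.$$
On hyperbolic space of dimension $2l+1$ and curvature $-1$ one finds in the
same way
$$\nu_s(y)=e^{l^2s}\Big(\frac{-1}{2\pi\sin y}\frac d{dy}\Big)^lg_s(y),\qquad
g_s(y)=(4\pi s)^{-1/2}e^{-y^2/4s}.$$
These are the weights of \cite{HM1,HM2,HM3}, where the time is normalized by
$e^{t\Delta/2}$. In general $\nu_s$ is complex valued. On the hyperbolic plane,
$$\nu_s(y)=\frac1{2\pi i}\int_0^{e^{i\pi/6}\infty}e^{-s(x^2-1/4)}
P_{x-1/2}(\cos y)\,x\tan(\pi x)\,dx ,$$
with $P_{x-1/2}$ the Legendre function. Pushing the contour onto the real axis
and taking half residues, one sees that $\RE\nu_s$ is the heat kernel of the
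$2$-sphere.
\end{remark}

\subsection{A Gaussian bound}
Let $\cH=\{\kappa\in\C:\RE\kappa\ge0,\ \kappa\ne0\}$. For $\kappa\in\cH$ we
take $\arg(s\kappa^2)=2\arg\kappa$, so that $\kappa=i$ corresponds to $k_{-s}$.
Given $\eps,M>0$, call a triple $(\kappa,Y,Z)$ with $\kappa\in\cH$
\emph{admissible} if
$$Y\in\oline{\fa^+},\qquad \RE Z\in\oline{\fa^+},\qquad Z\in\cD_\eps,\qquad
|Z-\kappa Y|\le M .$$

\begin{proposition}\label{pr-heat}
Fix $s,\eps,M>0$ and let $\kappa$ range over a compact subset of $\cH$. For all
admissible triples,
$$|k_{s\kappa^2}(Z)|\le C\,\Pi(Y)\,\big|e^{-\la Z,Z\ra/4s\kappa^2}\big| .$$
\end{proposition}

\begin{proof}
We first claim that for $Z'\in\fa^++i\fa$, $\kappa\in\cH$ and $\eta\in\fa^+$,
\begin{equation}\label{eq=shift}
k_{s\kappa^2}(Z')=|\cW|\,\kappa^{-n}e^{-s\kappa^2|\rho|^2}\int_\fa
e^{s\la\zeta,\zeta\ra}\,\frac{\Phi_{-\zeta/\kappa}(Z')}{\bc(\zeta/\kappa)}\,
d\xi,\qquad\zeta=\eta+i\xi .
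\end{equation}
For $\kappa>0$ and $\eta=0$ this follows from (\ref{eq=heat}) and
(\ref{eq=HC}). For $\kappa>0$ and $\eta\in\oline{\fa^+}$ we have
$\RE D_\gamma(-\zeta/\kappa)\ge|\gamma|^2$, so Lemma \ref{le-series} and
(\ref{eq=c2}) permit the shift of the contour. Now let $\kappa$ lie in a
compact subset of $\cH$, and let $\la\eta,\alpha\ra\ge c>0$ for all $\alpha>0$.
From $D_\gamma=|\gamma|^2+2\la\gamma,\zeta\ra/\kappa$ we get
$$\RE(\kappa D_\gamma)\ge2\la\gamma,\eta\ra\ge c'|\gamma|,\qquad
\RE D_\gamma\ge|\gamma|^2-2|\gamma||\xi|/|\kappa| .$$
So Lemma \ref{le-series} applies with $L=4|\xi|/|\kappa|$. Further,
$\RE\zeta_\alpha\ge c/|\alpha|^2$, whereas $\RE(\kappa x)\le0$ for $x\le0$.
Hence $\zeta_\alpha/\kappa$ stays away from $]-\infty,0]$, and (\ref{eq=c2})
applies. Altogether
\begin{equation}\label{eq=integrand}
\Big|\frac{\Phi_{-\zeta/\kappa}(Z')}{\bc(\zeta/\kappa)}\Big|\le
Ce^{C|\xi|}\,\Pi(\eta)\,\vartheta(\RE Z')^{-N}\,
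\big|e^{-\la\zeta,Z'\ra/\kappa}\big|,
\end{equation}
with constants which depend on $\eta$ only through $c$. Both sides of
(\ref{eq=shift}) are therefore continuous on $\cH$ and holomorphic in its
interior. This proves the claim.

Put $h(Z')=k_{s\kappa^2}(Z')e^{\la Z',Z'\ra/4s\kappa^2}$. Suppose that
$Z'\in\fa^++i\fa$ and that, for some $Y'\in\fa$ and a fixed $M'$,
\begin{equation}\label{eq=near}
|Z'-\kappa Y'|\le M',\qquad\alpha(Y')\ge-M'\quad(\alpha>0).
\end{equation}
Choose $\eta=Y'/2s+C\rho$, with $C$ so large that $\la\eta,\alpha\ra\ge1$ for
all $\alpha>0$. Then $\zeta'=\zeta-Z'/2s\kappa$ equals $i\xi+O(1)$, and
$$s\la\zeta,\zeta\ra-\la\zeta,Z'\ra/\kappa+\la Z',Z'\ra/4s\kappa^2
=s\la\zeta',\zeta'\ra$$
has real part at most $-s|\xi|^2+C(1+|\xi|)$. By (\ref{eq=shift}) and
(\ref{eq=integrand}),
\begin{equation}\label{eq=hbound}
|h(Z')|\le C\,\Pi(Y')\,\vartheta(\RE Z')^{-N}.
\end{equation}

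Finally let $(\kappa,Y,Z)$ be admissible, and let $Z'$ range over a ball about
$Z$ of a fixed small radius, contained in $\cD$. For almost every $Z'$ there is
a $w\in\cW$ with $\RE wZ'\in\fa^+$. We check (\ref{eq=near}) for the pair
$(wZ',wY)$. Only the second condition needs proof, and it amounts to
$\alpha(Y)\le M'$ for those $\alpha>0$ with $\RE\alpha(Z')<0$. For such an
$\alpha$ there is a point of the segment $[Z,Z']$ at which $\alpha$ is purely
imaginary. This point lies in $\cD$, so $|\alpha|<\pi$ there, and $\alpha(Y)$
is indeed bounded. Since $h$, $\Pi$ and $\vartheta$ are $\cW$-invariant,
(\ref{eq=hbound}) holds with $Y'=Y$ almost everywhere on the ball. Taking the
mean of $\log|h|$ and using (\ref{eq=logs}), we get $|h(Z)|\le C\,\Pi(Y)$.
\end{proof}

For fixed $s>0$ we abbreviate
$h_{\kappa,\lambda}=\varphi_\lambda\,k_{s\kappa^2}\,\delta$, a holomorphic
function on $\cD$.

\begin{lemma}\label{le-product}
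Fix $s,\eps,M>0$, and let $(\kappa,Y,Z)$ be admissible.
\begin{enumerate}
\item[(a)] For fixed $\lambda\in i\fa$, and $\kappa$ in a compact subset of
$\cH$, one has $|h_{\kappa,\lambda}(Z)|\le Ce^{-|Y|^2/5s}$.
\item[(b)] If $\kappa=i$ and $\lambda=-i\xi\in i\fa$, then, with $C$
independent of $\xi$,
$$|h_{i,\lambda}(Z)|\le Ce^{s|\xi|^2}\sum_{w\in\cW}e^{-|Y-2sw\xi|^2/9s}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\la Z,Z\ra/\kappa^2=|Y|^2+O(1+|Y|)$, so (a) follows from Proposition
\ref{pr-heat} and (\ref{eq=crude}). In (b) write $Z=H+iY_1$, where $|H|\le M$
and $|Y_1-Y|\le M$. Then $\delta(Z)$ is bounded and
$|k_{-s}(Z)|\le C\,\Pi(Y)e^{-|Y_1|^2/4s}$. By (\ref{eq=sharp}),
$$|h_{i,\lambda}(Z)|\le Ce^{s|\xi|^2}\,\frac{\Pi(Y)}{\Pi(\xi)}\,
e^{-q(\xi,Y_1)^2/8s}.$$
It remains to note that $\Pi(Y)\le C\,\Pi(\xi)(1+q(\xi,Y))^d$ and
$q(\xi,Y_1)\ge q(\xi,Y)-M$.
\end{proof}

\subsection{Integrals of spherical functions}
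Define $V:\oline{\fa^+}\to\oline{\fa^+}$ by
$$\alpha_j(V(Y))=\tanh\alpha_j(Y)\qquad(1\le j\le n).$$
The map $V$ and its derivative are bounded. Since $\tanh$ is subadditive on
$[0,\infty[$,
\begin{equation}\label{eq=V}
\tanh\alpha(Y)\le\alpha(V(Y))\le\alpha(Y)\qquad(\alpha>0).
\end{equation}
For $\eps>0$ let $\Gamma_\eps$ be the chain $Y\mapsto iY+\eps V(Y)$,
$Y\in\oline{\fa^+}$. It lies in $\cD$, and it carries the form
$dZ=\prod_j(i+\eps\cosh^{-2}\alpha_j(Y))\,dY$. Put
$$\cS=\C\setminus\{R\in\R:|R|\ge R_0\},\qquad
P_\eps=[0,-i\eps]\cup\{r-i\eps:r\ge0\}\subset\cS .$$
For $0<R<R_0$ and $\lambda\in i\fa$ we consider
$$\beta_s(R,\lambda)=\int_{Y\in\fp,\ |Y|<R}\varphi_\lambda(iY)\,
\nu_s(Y)j(Y)\,dY .$$

\begin{theorem}\label{th-mult}
Let $s,\eps>0$. The following hold for $\lambda\in i\fa$, with constants
independent of $\lambda$.
\begin{enumerate}
\item[(i)] $\beta_s(R,\lambda)$ extends holomorphically to $R\in\cS$, and
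$|\beta_s(R,\lambda)|\le Ce^{C|\lambda|}$ locally uniformly in $R$.
\item[(ii)] $|\beta_s(R,\lambda)|\le Ce^{s|\lambda|^2}$ for all $R\in P_\eps$,
and
$$\lim_{r\to\infty}\beta_s(r-i\eps,\lambda)=e^{s(|\lambda|^2+|\rho|^2)}.$$
\item[(iii)] $\int_{\Gamma_\eps}|\varphi_\lambda k_{-s}\delta|\,|dZ|\le
Ce^{s|\lambda|^2}$, and
$$\int_{\Gamma_\eps}\varphi_\lambda(Z)\,k_{-s}(Z)\,\delta(Z)\,dZ
=e^{s(|\lambda|^2+|\rho|^2)}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\kappa\in\cH$ and $z\in i\cS$ put
$$B(\kappa,z)=z^n\int_{Y\in\fa^+,\ |Y|<1}h_{\kappa,\lambda}(zY)\,dY .$$
The points $zY$ lie in $\cD$, so $B$ is holomorphic in $z$. Polar coordinates
and $\sum_{\alpha>0}m_\alpha=d-n$ give $\beta_s(R,\lambda)=B(i,iR)$. The bound
follows from Lemma \ref{le-cont}.

(ii) Let $\kappa$ range over a compact subset of $\cH$, and let
$z=\eps+\kappa r$ with $r\ge0$. Then $\RE z\ge\eps$, and $|z|$ is comparable to
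$1+r$. Let $S^+$ be the intersection of $\oline{\fa^+}$ with the unit sphere.
In orthonormal coordinates put
$$\varpi=\sum_j(-1)^{j-1}Z_j\,dZ_1\wedge\dots\wedge\widehat{dZ_j}\wedge\dots
\wedge dZ_n .$$
Then
\begin{equation}\label{eq=dB}
\partial_zB(\kappa,z)=z^{n-1}\int_{S^+}h_{\kappa,\lambda}(z\omega)\,d\omega
=z^{-1}\int_{zS^+}h_{\kappa,\lambda}\,\varpi .
\end{equation}
For large $r$ the chain $zS^+$ may pass close to the boundary of $\cD$. We move
it away, within the quadric $\la Z,Z\ra=z^2$. For $0\le v\le1$, $\omega\in S^+$
and $V=V(r\omega)$ set
$$Z_v(\omega)=p\cdot(z\omega+v\eps_1V),\qquad
p=\Big(1+\frac{2v\eps_1\la\omega,V\ra}z+\frac{v^2\eps_1^2|V|^2}{z^2}\Big)^{-1/2}.$$
Here $\eps_1>0$, depending only on $\eps$ and $X$, is so small that
$|p-1|\le\frac12$ and $|zp-z|\le\eps/2$. Then $\la Z_v,Z_v\ra=z^2$, and by
(\ref{eq=V}) we have for $\alpha>0$
\begin{equation}\label{eq=Zv}
\RE\alpha(Z_v)\ge\frac\eps2\alpha(\omega)+\frac{v\eps_1}2\tanh\alpha(r\omega),
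\qquad|\alpha(Z_v)|\le C\big(\alpha(\omega)+\alpha(r\omega)\big).
\end{equation}
So either $\RE\alpha(Z_v)>0$, or $\alpha(\omega)=0$ and $\alpha(Z_v)=0$. In
particular $Z_v\in\cD$, and $\delta(Z_v(\omega))=0$ for
$\omega\in\partial S^+$. On the quadric, $h_{\kappa,\lambda}\varpi$ is a
holomorphic form of top degree, hence closed. By Stokes' theorem on
$[0,1]\times S^+$ we may replace $zS^+$ by $Z_1(S^+)$ in (\ref{eq=dB}). Both
$Z_1$ and its first derivatives in $\omega$ are $O(1+r)$. Therefore
\begin{equation}\label{eq=dB2}
|\partial_zB(\kappa,\eps+\kappa r)|\le C(1+r)^{n-1}\int_{S^+}
|h_{\kappa,\lambda}(Z_1(\omega))|\,d\omega .
\end{equation}
By (\ref{eq=Zv}) there is an $\eps'\in\,]0,1[$, independent of $r$, $\omega$
and $\kappa$, such that $\RE\alpha(Z_1)\le\eps'$ implies $|\alpha(Z_1)|\le1$.
Hence $Z_1\in\cD_{\eps'}$. Also $Z_1-\kappa r\omega$ is bounded. So the triples
$(\kappa,r\omega,Z_1(\omega))$ are admissible, with uniform constants.

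Take first $\kappa=i$, so that $z=i(r-i\eps)$. By (\ref{eq=dB2}), Lemma
\ref{le-product}(b) and polar coordinates on $\fa$,
$$\int_0^\infty|\partial_r\beta_s(r-i\eps,\lambda)|\,dr\le Ce^{s|\lambda|^2}.$$
Together with (i), applied on the segment $[0,-i\eps]$, this proves the bound
in (ii).

Now fix $\lambda$. By (\ref{eq=dB2}) and Lemma \ref{le-product}(a), the limit
of $B(\kappa,\eps+\kappa r)$ for $r\to\infty$ exists locally uniformly in
$\kappa\in\cH$. It is thus continuous on $\cH$ and holomorphic in the interior.
For $\kappa>0$ it equals
\begin{equation}\label{eq=real}
\int_{\fa^+}h_{\kappa,\lambda}(Y)\,dY=\int_X\varphi_\lambda\,k_{s\kappa^2}\,dx
=e^{-s\kappa^2(|\lambda|^2+|\rho|^2)}.
\end{equation}
So it has this value for all $\kappa\in\cH$, and in particular for $\kappa=i$.

(iii) For $Z=\kappa Y+\eps V(Y)$ and $\alpha>0$, (\ref{eq=V}) gives
$\RE\alpha(Z)\ge\eps\tanh\alpha(Y)$ and $|\alpha(Z)|\le C\alpha(Y)$. As before,
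the triples $(\kappa,Y,Z)$ are admissible with uniform constants. The bound now
follows from Lemma \ref{le-product}(b). By Lemma \ref{le-product}(a), the
integral
$$\int_{\fa^+}h_{\kappa,\lambda}(\kappa Y+\eps V(Y))
\prod_j\big(\kappa+\eps\cosh^{-2}\alpha_j(Y)\big)\,dY$$
is continuous on $\cH$ and holomorphic in the interior. For $\kappa>0$ the map
$Y\mapsto\kappa Y+\eps V(Y)$ is a diffeomorphism of $\fa^+$, so the integral
equals (\ref{eq=real}). Continue to $\kappa=i$.
\end{proof}

\section{The heat kernel transform}
\noindent
In this section we fix $t>0$ and prove the main results. For $F,F'\in\cB$ and
small $R>0$, define $A_RF$ and $I_R(F,F')$ by (\ref{eq=A}) and (\ref{eq=I}).
Since $\nu_s$ and $j$ are $\Ad(K)$-invariant, Lemma \ref{le-Gutzmer} gives
\begin{equation}\label{eq=AI}
A_RF=\Op(\beta_t(R,\cdot))F,\qquad
I_R(F,F')=\la\Op(\beta_{2t}(R,\cdot))F,F'\ra_{L^2(X)}.
\end{equation}

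\subsection{Inversion and norm}

\begin{theorem}\label{th-norm}
Let $f\in L^2(X)$, $F=H_tf$ and $\eps>0$. Then $R\mapsto A_RF\in L^2(X)$ and
$R\mapsto I_R(F,F)$ extend holomorphically to $\cS$, and
\begin{equation}\label{eq=main}
f=\lim_{r\to\infty}A_{r-i\eps}F\quad\text{in }L^2(X),\qquad
\|f\|^2=\lim_{r\to\infty}I_{r-i\eps}(F,F).
\end{equation}
If $f$ lies in an $L^2$-Sobolev space of order greater than $d/2$, the first
limit is uniform on $X$. Moreover, $\cO_{|F|^2}$ extends holomorphically from
$2i\Omega$ to $\cD$, and
\begin{equation}\label{eq=contour}
\|f\|^2=\int_{\Gamma_\eps}\cO_{|F|^2}(Z)\,k_{-2t}(Z)\,\delta(Z)\,dZ ,
\end{equation}
the integral being absolutely convergent.
\end{theorem}

\begin{proof}
Put $m_s(R,\lambda)=\beta_s(R,\lambda)e^{-s(|\lambda|^2+|\rho|^2)}$. By
(\ref{eq=AI}),
$$A_RF=\Op(m_t(R,\cdot))f,\qquad I_R(F,F)=\la\Op(m_{2t}(R,\cdot))f,f\ra .$$
By Theorem \ref{th-mult}(i) the right hand sides are holomorphic on $\cS$. By
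Theorem \ref{th-mult}(ii), $m_s(r-i\eps,\lambda)$ is bounded uniformly in $r$
and $\lambda$, and tends to $1$. Dominated convergence gives (\ref{eq=main}).
It also gives convergence in any Sobolev space containing $f$, and uniform
convergence follows from the Sobolev embedding.

By (\ref{eq=Gutzmer}) and Lemma \ref{le-cont}, the extension of the orbital
integral to $\cD$ is
$$\cO_{|F|^2}(Z)=\int_\cX|\widehat f(b,\lambda)|^2
e^{-2t(|\lambda|^2+|\rho|^2)}\varphi_\lambda(Z)\,d\mu(b,\lambda).$$
Now (\ref{eq=contour}) follows from Theorem \ref{th-mult}(iii) with $s=2t$ and
Fubini's theorem.
\end{proof}

\subsection{The image}
A function of small $R>0$ with values in a Banach space will be called
\emph{bounded along $P_\eps$} if it extends holomorphically to a connected
neighborhood of $P_\eps$ and the extension is bounded on $P_\eps$. We may
always shrink the neighborhood so that it lies in $\cS$. We write $C_b(G)$ for
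the bounded continuous functions with the supremum norm.

\begin{theorem}\label{th-image}
Let $\eps>0$. For $F\in\cB$ the following are equivalent:
\begin{enumerate}
\item[(a)] $F=H_tf$ for some $f\in L^2(X)$;
\item[(b)] $R\mapsto A_RF\in L^2(X)$ is bounded along $P_\eps$;
\item[(c)] $R\mapsto\Theta_R\in C_b(G)$, where $\Theta_R(g)=I_R(L_gF,F)$, is
bounded along $P_\eps$.
\end{enumerate}
\end{theorem}

For a positive invariant weight, $|\Theta_R|$ would be largest at $g=1$. So (c)
takes the place of the finiteness of the Bergman norm in the compact case.

\begin{proof}
Assume (a). Then $A_RF=\Op(m_t(R,\cdot))f$ and
$\Theta_R(g)=\la L_g\Op(m_{2t}(R,\cdot))f,f\ra$, so (b) and (c) follow from
Theorem \ref{th-mult}.

For the converse implications it suffices to prove that
\begin{equation}\label{eq=goal}
\int_\cX|\widehat F(b,\lambda)|^2e^{2t(|\lambda|^2+|\rho|^2)}\,
d\mu(b,\lambda)<\infty .
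\end{equation}
Indeed, then $F|_X=e^{t\Delta}f$ with $f\in L^2(X)$, and $F=H_tf$ because $X$
is maximally totally real.

Assume (b). The identity $E_NA_RF=\Op(\beta_t(R,\cdot))E_NF$ holds for small
$R>0$, and by analytic continuation on $P_\eps$. Hence
$$\int_{|\lambda|\le N}|\beta_t(r-i\eps,\lambda)|^2|\widehat F|^2\,d\mu\le C$$
for all $r$ and $N$. Letting $r\to\infty$ and then $N\to\infty$, we obtain
(\ref{eq=goal}).

Assume (c). Let $\Delta_G$ be the sum of the squares of an orthonormal basis of
$\fg$, for the inner product equal to $\la\cdot,\cdot\ra$ on $\fp$ and
$-\la\cdot,\cdot\ra$ on $\fk$, with $\fk\perp\fp$. Let $p_u$, $u>0$, be its
heat kernel, a probability density on $G$. By the theorem of Langlands
(\cite{L}, see also \cite{Rob}), $u\mapsto p_u\in L^1(G)$ extends
holomorphically to a sector $U=\{|\arg u|<\theta_0\}$ with
$0<\theta_0\le\pi/2$. Moreover $\int_Gp_u(g)L_g\,dg$ is the semigroup on
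$L^2(X)$ generated by $\Delta_G$.

Now $\Delta_G$ is the Casimir element of $\fg$ plus twice the Laplacian of $K$.
On the isotypic component of $L^2(X)$ of type $\chi\in\widehat K$ it therefore
acts as $\Delta-c_\chi$, with $c_\chi\ge0$. Write $F|_X=\sum_\chi F_\chi$
accordingly, and put $e_\chi(\lambda)=|\lambda|^2+|\rho|^2+c_\chi$. By
(\ref{eq=AI}),
$$\phi_R(u):=\int_Gp_u(g)\Theta_R(g)\,dg=\sum_\chi\int_\cX
\beta_{2t}(R,\lambda)\,e^{-ue_\chi(\lambda)}\,|\widehat{F_\chi}|^2\,d\mu$$
for small $R>0$ and $u>0$. By analytic continuation and Theorem
\ref{th-mult}(i), this holds for $R\in P_\eps$ and $u\in U$.

By hypothesis $|\phi_R(u)|\le C\|p_u\|_1$ for $R\in P_\eps$. For real $u>2t$,
Theorem \ref{th-mult}(ii) shows that $\phi_{r-i\eps}(u)$ tends to
$$\phi(u)=\sum_\chi\int_\cX e^{2t(|\lambda|^2+|\rho|^2)}e^{-ue_\chi(\lambda)}\,
|\widehat{F_\chi}|^2\,d\mu .$$
By Vitali's theorem $\phi$ extends holomorphically to $U$, and the extension is
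bounded by $C$ on $]0,\infty[$. But $\phi$ is the Laplace transform of a
positive measure. By Landau's theorem \cite[Ch.~II, Th.~5b]{W}, its abscissa of
convergence, if finite, is a singular point. So the expression for $\phi(u)$
converges, and is at most $C$, for every $u>0$. Letting $u\searrow0$ we obtain
(\ref{eq=goal}).
\end{proof}

\subsection{The translates cannot be omitted}
Let $X$ be hyperbolic space of dimension $2l+1$ and curvature $-1$. For
$F\in\im H_t$, it is proved in \cite[Th.~3]{HM3} that $I_R(F,F)$ has the
following property.
\begin{itemize}
\item[$(*)$] It extends meromorphically to $\C$, with poles only at nonzero
multiples of $\pi$. It has a finite limit as $\RE R\to+\infty$ in any
horizontal strip, provided $R$ keeps a fixed distance from $\pi\mathbb Z$.
\end{itemize}
For $l\ge2$ the poles must be allowed, and the converse was left open.

\begin{proposition}\label{pr-counter}
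For every $l\ge1$ and $t>0$ there is an $F\in\cB\setminus\im H_t$ such that
$I_R(F,F)$ has property $(*)$.
\end{proposition}

\begin{proof}
Let $s=2t$. For $F\in\cB$ let $\sigma$ be the image of $|\widehat F|^2d\mu$
under $(b,\lambda)\mapsto\xi=|\lambda|$. We use two formulas from
\cite[\S4]{HM3}. First, with $P(\xi)=\prod_{k=0}^{l-1}(\xi^2+k^2)$,
\begin{equation}\label{eq=odd}
\varphi_{i\xi}(iy)=\frac{\rm const}{P(\xi)}
\Big(\frac1{\sin y}\frac d{dy}\Big)^l\cosh(\xi y).
\end{equation}
Second, $l$ integrations by parts give, for small $R$,
$$I_R(F,F)=2e^{l^2s}\int_0^R\Psi(y)g_s(y)\,dy+b(R),\qquad
\Psi(y)=\int_0^\infty\cosh(\xi y)\,d\sigma(\xi).$$
Here $g_s$ is the Gaussian of Remark \ref{re-nu}. The boundary term $b(R)$ is
bilinear in the derivatives of $\cO_{|F|^2}(iR)$ and of $g_s(R)$, with
coefficients which are polynomials in $\cos R$ and $(\sin R)^{\pm1}$.

Let $Q\ne0$ be a polynomial which is nonnegative on $\R$, and choose
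$F\in L^2(X)$ with $d\sigma=P(\xi)Q(\xi)e^{-\pi\xi}d\xi$. By (\ref{eq=Gutzmer})
and Lemma \ref{le-cont}, the functions $E_NF\in\im H_t$ converge in $L^2$ of a
small tube, so $F\in\cB$. Since (\ref{eq=goal}) fails, $F\notin\im H_t$.

The functions $\Psi$ and $\int_0^\infty\cosh(\xi y)Q(\xi)e^{-\pi\xi}d\xi$ are
even and rational, with poles only at $\pm\pi$. By (\ref{eq=odd}), $b$ is
meromorphic with poles in $\pi\mathbb Z\setminus\{0\}$, and tends to $0$ in the
regions of $(*)$. So $(*)$ holds as soon as the residue of $\Psi g_s$ at $\pi$
vanishes. This residue is $-\frac12\big((PQ)(-\partial_y)g_s\big)(\pi)$. With
$a=\pi/2s$, it is a fixed nonzero multiple of the real number
$$\int_\R(PQ)(a+ix)\,e^{-sx^2}\,dx .$$
For $Q(\xi)=(\xi-a)^{2k}$ and $k$ large, this number has the sign $(-1)^{k+l}$,
because $\RE P(a+ix)$ has the leading term $(-1)^lx^{2l}$. A suitable positive
combination of two consecutive such $Q$ makes it zero.
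\end{proof}

\section{$\im H_t$ is never weighted}
\noindent
We return to a general $X$. The next theorem shows that the analytic
continuation in \S4 cannot be replaced by integration against a positive
measure on the crown, invariant or not.

\begin{theorem}\label{th-weight}
Let $m$ be a positive Borel measure on $\Xi$ such that
$\int_\Xi|H_tf|^2dm\le C\|f\|^2$ for all $f\in L^2(X)$. Then
$$\inf_{\|f\|=1}\int_\Xi|H_tf|^2\,dm=0 .$$
\end{theorem}

\begin{proof}
We use the convexity theorem of Kr\"otz \cite[Cor.~2.2 and Prop.~2.1.1]{K}. It
implies that for each $z\in\Xi$ there is a $Z=H+iY\in\oline{\fa^+}+i\Omega$
such that $\varphi_\lambda(z)=\varphi_\lambda(Z)$ for all $\lambda\in\fa_\C$.
Note that $[0,Z]\subset\cD_{\pi/2}$. Proposition \ref{pr-heat}, with $s=t$ and
$\kappa=\sqrt{u/t}$, bounds the holomorphic extension of the heat kernel to
$\Xi$:
\begin{equation}\label{eq=upper}
|k_u(z)|=|k_u(Z)|\le Ce^{-|H|^2/9t}\qquad(t\le u\le2t).
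\end{equation}

Choose $\psi\in C_c^\infty(\fa^+)$ equal to $1$ on the segment $[\rho,2\rho]$.
Choose a lattice $\mathcal L\subset\fa$ so fine that the $e^{i\la\xi,y\ra}$,
$y\in\mathcal L$, are the Fourier basis of a cube whose interior contains the
support of $\psi$. Put
$$F_y(z)=\int_\fa\psi(\xi)e^{-i\la\xi,y\ra}\varphi_{i\xi}(z)\,d\xi,\qquad
T(z)=\sum_{y\in\mathcal L}(1+|y|)^{-n-1}|F_y(z)|^2 .$$
By the Plancherel theorem $F_y=H_tf_y$, with $\|f_y\|$ independent of $y$.
Hence $T\in L^1(m)$.

We bound $T(z)$ from below. By Lemma \ref{le-cont}, the entire function
$v(\xi)=\varphi_{i\xi}(Z)$ is at most $e^{C(1+|H|)}$ on any fixed bounded
subset of $\fa_\C$. Moreover $v(-i\rho)=\varphi_\rho(Z)=1$. The two constants
theorem, applied to $\zeta\mapsto v(\zeta\rho)$ on the disk $|\zeta|<3$ slit
along $[1,2]$, gives
$$\sup_\fa|\psi v|\ge e^{-C(1+|H|)}.$$
Up to a constant factor, the $F_y(z)$ are the Fourier coefficients of $\psi v$.
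Thus $\sup|\psi v|\le C\sum_y|F_y(z)|$, and Cauchy's estimates for the
derivatives of $v$ give $\sum_y(1+|y|)^{n+1}|F_y(z)|\le e^{C(1+|H|)}$. Two
applications of the Cauchy--Schwarz inequality yield
$$\Big(\sum_y|F_y(z)|\Big)^2\le e^{C(1+|H|)}\sum_y(1+|y|)^{-n-1}|F_y(z)|
\le e^{C(1+|H|)}\,T(z)^{1/2}.$$
Consequently $T(z)\ge e^{-C(1+|H|)}$.

Comparing with (\ref{eq=upper}), we find $|k_u|^2\le CT$ on $\Xi$. So
$\int_\Xi|k_u|^2dm$ stays bounded as $u\searrow t$. On the other hand
$k_u=H_t(k_{u-t})$, and $\|k_{u-t}\|^2=k_{2(u-t)}(x_o)$ tends to infinity.
\end{proof}

\end{document}
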